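# Unconditional Voronoi formulas for λ(n), μ(n) and d²(n): optimal decay exponents and larger oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chorge and Dixit proved Voronoi summation formulas for $\lambda$, $d^2$ and $\mu$. They assume that the zeros of $\zeta$ are simple, and that the Mellin transform of the test function is $O(|t|^{-a})$ with $a>1$, $a>3$ and $a>1$ respectively. We remove the hypothesis on the zeros and lower these exponents to $3/4$, $2$ and $0$. We prove that $3/4$ and $2$ are best possible, and we find the exact range of Riesz weights for $\lambda$. We also raise their oscillation bound for Riesz sums from $\delta^{-1}$ to $\delta^{-5/4}$, keeping only a weakened form of one of their four hypotheses.

## 1. Results

Write $s=\sigma+it$ and $\zeta(s)=\chi(s)\zeta(1-s)$. The non-trivial zeros are $\rho=\beta+i\gamma$. The number $\varepsilon>0$ is arbitrarily small and may change from line to line.

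Put $F(s)=\sum f(n)n^{-s}$ and $F^*(s)=\sum f^*(n)n^{-s}$, with the following data.

| $f$ | $F(s)$ | $F^*(s)$ | $X(s)$ | $(\kappa,\nu)$ | $a_f$ |
|---|---|---|---|---|---|
| $\lambda$ | $\zeta(2s)/\zeta(s)$ | $\zeta(2s-1)/\zeta(s)$ | $\chi(2s)/\chi(s)$ | $(0,1)$ | $3/4$ |
| $d^2$ | $\zeta(s)^4/\zeta(2s)$ | $\zeta(s)^4/\zeta(2s-1)$ | $\chi(s)^4/\chi(2s)$ | $(3/2,2)$ | $2$ |
| $\mu$ | $1/\zeta(s)$ | $1/\zeta(s)$ | $1/\chi(s)$ | $(-1/2,-1)$ | $0$ |

By the functional equation and Stirling's formula,
$$F(s)=X(s)F^*(1-s),\qquad |X(s)|\asymp |t|^{\kappa-\nu\sigma}\quad(|t|\ge1,\ \sigma\text{ bounded}).\tag{1}$$
The dual coefficients $f^*$ for $\lambda$ and $d^2$ are
$$c(n)=\sum_{lm^2=n}\mu(l)\,m,\qquad b(n)=\sum_{lm^2=n}d_4(l)\,\mu(m)\,m.\tag{2}$$

Let $\mathcal H_a$ be the class of functions $\Phi$ that are holomorphic in $-1<\sigma<2$ apart from a possible pole of any order at $0$, and satisfy $\Phi(s)\ll|t|^{-a}$ for $|t|\ge1$ in each closed substrip. Put
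$$\phi_T(x)=\frac1{2\pi i}\int_{3/2-iT}^{3/2+iT}\Phi(s)x^{-s}\,ds .$$
If $a>1/2$, Plancherel's theorem gives an inverse transform $\phi$ with $x^\sigma\phi\in L^2(dx/x)$ for all $0<\sigma<2$. Hence $\Phi(s)=\int_0^\infty\phi(x)x^{s-1}dx$, with absolute convergence in that strip.

### Previous results

Chorge and Dixit [CD, Theorems 2.1, 2.8, 2.9] assume that all zeros are simple. They prove summation formulas

- for $\lambda$, when $a>1$ and the pole of $\Phi$ has order at most $2$;
- for $d^2$, when $a>3$ and $\Phi$ has no pole;
- for $\mu$, when $a>1$ and the pole is at most simple.

For special weights, Fawaz [Fa] treated $\sum_{n\le y}\lambda(n)$ under the Riemann Hypothesis (RH) and simplicity of the zeros. Bartz [Ba] and Inoue [In] gave unconditional formulas for the Riesz sums of $\mu$ of order $k\ge0$. The recent general theory of Roy, Sahoo and Vatwani [RSV] requires the singularities to lie in a compact set, so it does not cover these three series.

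### The summation formula

Let $\mathcal C$ be the polygonal path through $\frac32-i\infty,\ \frac32-i,\ \frac14,\ \frac32+i,\ \frac32+i\infty$. For $f=\lambda,d^2$ define the absolutely convergent kernel
$$K_f(x)=\frac1{2\pi i}\int_{\mathcal C}X(s)x^{s-1}ds.$$
For $\lambda$ we have $X(s)=2^{1-s}\pi^{s-1/2}\cos(\pi s/2)\Gamma(\frac12-s)$. Summing the residues at $s=\frac12,\frac32,\dots$ gives
$$K_\lambda(x)=\sqrt{2/x}\,\sin(\pi x/2+\pi/4).$$

Define main terms $R$ and dual terms $D_n$ by
$$\begin{aligned}
\lambda:&\quad R=\frac{\Phi(1/2)}{2\zeta(1/2)}, && D_n=\int_0^\infty\phi(x)K_\lambda(nx)\,dx;\\
d^2:&\quad R=\operatorname*{Res}_{s=1}F\Phi+\operatorname*{Res}_{s=0}F\Phi, && D_n=\int_0^\infty\phi(x)K_{d^2}(nx)\,dx-\operatorname*{Res}_{s=0}X(s)\Phi(s)n^{s-1};\\
\mu:&\quad R=\operatorname*{Res}_{s=0}F\Phi, && D_n=\frac1{2\pi i}\int_{(-1/2)}X(s)\Phi(s)n^{s-1}ds .
\end{aligned}$$
For $d^2$, the function $X$ has a triple zero at $0$, so the residue in $D_n$ vanishes if the pole of $\Phi$ has order at most $3$. For $\mu$ and $a>1/2$, Parseval's formula gives the form used in [CD]:
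$$D_n=-\frac4n\int_0^\infty\Big(\phi(x)-\operatorname*{Res}_{s=0}\Phi(s)x^{-s}\Big)\sin^2\Big(\frac{\pi}{nx}\Big)\frac{dx}x .$$

Let $Z_T$ be the sum of the residues of $F\Phi$ at its non-real poles with $|t|<T$. For $\lambda$, a simple zero contributes $\zeta(2\rho)\Phi(\rho)/\zeta'(\rho)$.

**Theorem 1.** *There is a set $\mathcal T\subset[2,\infty)$ of density one such that, unconditionally, for each $f$, each $a>a_f$ and each $\Phi\in\mathcal H_a$, the series $\sum f^*(n)D_n$ converges and*
$$\lim_{T\to\infty,\ T\in\mathcal T}\Big(\sum_{n\ge1} f(n)\phi_T(n)-Z_T\Big)=R+\sum_{n\ge1}f^*(n)D_n.\tag{3}$$
*Suppose also that $a>1$, or that $\Phi$ is the Mellin transform of a function $\phi$ for which $x^{3/2}\phi(x)$ has bounded variation. Then*
$$\sum_{n\ge1}f(n)\frac{\phi(n+)+\phi(n-)}2=R+\lim_{T\to\infty,\ T\in\mathcal T}Z_T+\sum_{n\ge1}f^*(n)D_n.\tag{4}$$

In particular, for $\lambda$ and $\mu$, formula (4) holds for every function of bounded variation with compact support in $(0,\infty)$. It also holds for the indicator of $(0,y]$, which makes Fawaz's formula unconditional. Allowing poles of any order confirms the expectation in [CD, Remark 1]. The proof does not use the Vinogradov–Korobov region.

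**Theorem 2 (optimality).** *Let $f=\lambda$ or $d^2$, and let $1/2<a<a_f$. There is a holomorphic $\Phi\in\mathcal H_a$ for which the partial sums of $\sum f^*(n)D_n$ are unbounded.*

We do not decide the endpoint $a=a_f$.

### Riesz weights

For $k>-1$ and $y>0$, let $\phi(x)=(1-x/y)^k$ for $x<y$ and $\phi(x)=0$ otherwise. Its Mellin transform is $y^s\Phi_k(s)$, where
$$\Phi_k(s)=\frac{\Gamma(k+1)\Gamma(s)}{\Gamma(s+k+1)}\in\mathcal H_{k+1}.$$

**Theorem 3.**

*(a) For $\lambda$, formula (4) holds for all $k>-1/2$ and $y>0$, with $y\notin\mathbb Z$ if $k<0$. For $-1<k\le-1/2$ and $y=4/3$ the dual series diverges.*

*(b) For $d^2$, formula (4) holds for all $k>1$. For $k=0$ the dual series diverges for every $y>0$.*

Part (a) corrects the range $k>-1$ suggested in [CD, Remark 2]. Part (b) shows that the formula for $d^2$ does not extend to the sharp cut-off discussed in [CD, §9].

### Oscillations

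Let $(\theta,k)=(\frac12,\delta)$ for $f=\lambda,\mu$, and $(\theta,k)=(\frac14,1+\delta)$ for $f=d^2$. Put
$$E(y)=y^{-\theta}\Big(\sum_{n\le y}f(n)(1-n/y)^k-\operatorname*{Res}_{s=1}F(s)\Phi_k(s)y^s\Big).$$
Theorems 8.5–8.7 of [CD] give $\limsup\pm E(y)\gg1/\delta$. They assume RH, simple zeros, a weak Gonek–Hejhal conjecture, and linear independence of the ordinates over $\mathbb Q$. We need only the following consequence of the last assumption.

**(I)** *The distinct positive ordinates satisfy no non-trivial linear relation with coefficients in $\{0,\pm1,\pm2\}$.*

**Theorem 4.** *Assume (I). There is an absolute $c_0>0$ such that, for each $f$ and all small $\delta>0$,*
$$\limsup_{y\to\infty}E(y)\ge c_0\,\delta^{-5/4},\qquad \liminf_{y\to\infty}E(y)\le-c_0\,\delta^{-5/4}.$$

For $\mu$ this matches the upper bound $O(\delta^{-5/4})$ noted by Inoue [In] under RH and the Gonek–Hejhal conjecture.

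## 2. Two lemmas

Lower bounds of the following kind, on a sequence of heights, are due to Ramachandra and Sankaranarayanan [RS]. We need upper and lower bounds at two heights simultaneously.

**Lemma 5.** *There is a set $\mathcal T$ of density one such that, as $T\to\infty$ in $\mathcal T$,*
$$|\zeta(\sigma+i\tau)|=T^{\max(0,1/2-\sigma)+o(1)}$$
*uniformly for $\sigma\ge-1$ and $\tau\in\{T,2T\}$.*

*Proof.* Let $\mathcal E(t)=\int_{1/2}^2|\zeta'/\zeta(\sigma+it)|\,d\sigma$. We show that
$$\int_T^{2T}\mathcal E(t)\,dt=o(T\log T).\tag{5}$$
Fix a small $\eta>0$. By [Ti, Theorem 9.6(A)],
$$\frac{\zeta'}{\zeta}(s)=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log t),\tag{6}$$
with zeros counted by multiplicity. Since $|s-\rho|^{-1}\le|\sigma-\beta|^{-1/2}|t-\gamma|^{-1/2}$, the strip $\frac12\le\sigma\le\frac12+\eta$ contributes $O(\sqrt\eta\,T\log T)$ to (5).

Next take discs centred at $2+iv$ with radii $\frac32-\eta<r_1<r_2<r_3<\frac32$. Let $M(v)$ be the maximum of $|\zeta|$ on the third disc. By Landau's lemma [MV, Lemma 6.3], on the first disc $\zeta'/\zeta$ equals the sum of $1/(s-\rho)$ over the zeros in the second, up to $O_\eta(\log(2+M(v)))$. By Jensen's inequality the number of these zeros satisfies the same bound. So the area integral of $|\zeta'/\zeta|$ over the first disc is $O_\eta(1+M(v)^2)$.

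Subharmonicity and the mean square of $\zeta$ to the right of the critical line give $\int_{T}^{2T}M(v)^2dv\ll_\eta T$. Integrating over $v$, we see that the strip $\frac12+\eta\le\sigma\le2$ contributes $O_\eta(T)$. This proves (5).

By Markov's inequality, $\mathcal E(T)+\mathcal E(2T)=o(\log T)$ on a set of density one. For $\sigma\ge\frac12$ we have $\big|\log|\zeta(\sigma+i\tau)|\big|\le\mathcal E(\tau)+O(1)$. The functional equation covers $\sigma<\frac12$. ∎

**Lemma 6.** *Let $N,U,M_0\ge1$, and suppose $|z_n|\le\sum_{m^2\mid n,\ m\le M_0}m$. Then*
$$\int_{-U}^U\Big|\sum_{N\le n<2N}z_nn^{it}\Big|^2dt\ll N^\varepsilon(UNM_0+N^2).$$

*Proof.* Write $z_n=\sum_{lm^2=n,\ m\le M_0}z_{l,m}$ with $|z_{l,m}|\le m$. At a logarithmic cost we may restrict to $M\le m<2M$, where $M\le M_0$. Then $l\asymp L=N/M^2$. Majorising the range of integration by a Fejér kernel bounds the integral by $O(UM^2\mathcal N)$, where $\mathcal N$ counts the solutions of
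$$|\log(l/l')-2\log(m'/m)|\le1/U.$$

We count as in Fouvry and Iwaniec [FI, Lemma 1]. Fix $g=(l,l')$ and $h=(m,m')$, and put $A=L/g$, $B=M/h$. There are $O(A^2)$ points $\log(l/l')$, spaced $\gg A^{-2}$ apart. There are $O(B^2)$ points $2\log(m'/m)$, spaced $\gg B^{-2}$ apart. The number of close pairs is therefore
$$\ll\min(A^2,B^2)+A^2B^2/U\le AB+A^2B^2/U.$$
Summing over $g$ and $h$ gives $\mathcal N\ll LM\log^2(2N)+L^2M^2/U$, and the lemma follows. ∎

## 3. Proof of Theorem 1

### The contour shift

For $\mu$ take $\eta=\frac12$. Otherwise fix $0<\eta<\min(\frac14,\frac{a-a_f}2)$. Put
$$J_n(T)=\frac1{2\pi i}\int_{-\eta-iT}^{-\eta+iT}X(s)\Phi(s)n^{s-1}ds .$$
Integrate $F\Phi$ around the rectangle $-\eta\le\sigma\le\frac32$, $|t|\le T$, with $T\in\mathcal T$. On the horizontal sides, Lemma 5 gives $|F|\le T^{\kappa+\nu\eta+o(1)}$ for $\lambda$ and $d^2$, and $|F|\le T^{o(1)}$ for $\mu$. These sides therefore contribute $o(1)$.

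On the vertical sides we expand the absolutely convergent series $F(s)$ and $F^*(1-s)$. This gives
$$\sum_nf(n)\phi_T(n)-Z_T=\sum_{s\in\{0,1/2,1\}}\operatorname{Res}F\Phi+\sum_nf^*(n)J_n(T)+o(1).\tag{7}$$
For $\mu$ we have $X\Phi\ll|t|^{-1-a}$ on the left side, and (3) follows by dominated convergence.

Now let $f=\lambda$ or $d^2$. The poles of $X$ in $\sigma>-1$ are real and at least $\frac12$. By Fubini's theorem,
$$I_n:=\int_0^\infty\phi(x)K_f(nx)\,dx=\frac1{2\pi i}\int_{\mathcal C}X(s)\Phi(s)n^{s-1}ds.\tag{8}$$
Since $a>\kappa+\nu\eta$, Cauchy's theorem gives, for each $n$,
$$\lim_{T\to\infty}J_n(T)=J_n:=I_n-\operatorname*{Res}_{s=0}X(s)\Phi(s)n^{s-1}.\tag{9}$$

### Uniform convergence of the dual series

We claim that, uniformly in $T\ge1$ and in intervals $\mathcal I\subset[N,2N)$,
$$\sum_{n\in\mathcal I}f^*(n)J_n(T)\ll N^{-\eta+\varepsilon}.\tag{10}$$
Put $A(s)=\sum_{n\in\mathcal I}f^*(n)n^{s-1}$. From (2), Lemma 6 with $M_0=\sqrt{2N}$, and Cauchy–Schwarz,
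$$A(s)\ll N^{\sigma+\varepsilon},\qquad\int_{-U}^U|A(\sigma+it)|\,dt\ll N^{\sigma+\varepsilon}\big(U^{1/2}+UN^{-1/4}\big).\tag{11}$$
We must bound the integral of $X\Phi A$ along $\sigma=-\eta$, $|t|\le T$. In both cases
$$a_f=\kappa+1-\nu/4\ge\kappa+\tfrac12 .$$

By (1) and (11), the part $|t|\le\min(T,\sqrt N)$ is
$$\ll N^{-\eta+\varepsilon}\sum_{U=2^j\ge1}U^{\kappa+\nu\eta-a+1/2}\ll N^{-\eta+\varepsilon}.$$

If $T>\sqrt N$, move the two segments $\sqrt N\le|t|\le T$ to the line $\sigma=\frac14$. No pole is crossed. The new vertical segments contribute
$$\ll N^\varepsilon\sum_{U=2^j\sqrt N,\ j\ge0}U^{\kappa-\nu/4-a+1}\ll N^{(a_f-a)/2+\varepsilon}\le N^{-\eta+\varepsilon}.$$

A connecting horizontal segment has height $\pm V$ with $V\ge\sqrt N$. On it the integrand is $O(V^{\kappa-\nu\sigma-a}N^{\sigma+\varepsilon})$. This bound is monotonic in $\sigma$, and at both endpoints it is $O(N^{-\eta+\varepsilon})$. This proves (10).

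Hence $\sum f^*(n)J_n(T)$ converges uniformly in $T$. By (9), the series $\sum f^*(n)J_n$ converges and is its limit as $T\to\infty$. With (7), this proves (3) for $d^2$.

### The pole at zero for λ

We have
$$\sum_{n\le x}c(n)\ll x\exp(-c_1\sqrt{\log x})\tag{12}$$
for some $c_1>0$. Indeed, the terms of (2) with $l\le\sqrt x$ contribute $\frac x2\sum_{l\le\sqrt x}\mu(l)/l+O(x^{3/4})$. The others contribute
$$\sum_{m\le x^{1/4}}m\sum_{\sqrt x<l\le x/m^2}\mu(l).$$
The prime number theorem with the classical error term bounds both as required.

By (12), $\sum c(n)(\log n)^j/n$ converges for every $j\ge0$. By Abel's theorem its value is the $j$th derivative of $F^*(1-s)$ at $s=0$. The residue in (9) is a fixed finite linear combination of the derivatives of $n^{s-1}$ at $0$. Therefore
$$\sum_nc(n)\operatorname*{Res}_{s=0}X(s)\Phi(s)n^{s-1}=\operatorname*{Res}_{s=0}F\Phi .$$
This cancels the residue at $0$ in (7) and proves (3) for $\lambda$.

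### Deduction of (4)

Under either extra hypothesis, $n^{3/2}\phi_T(n)$ is bounded uniformly in $n$ and $T$, and $\phi_T(n)\to\frac12(\phi(n+)+\phi(n-))$. For $a>1$ this follows from absolute convergence. In the other case it is the Dirichlet–Jordan theorem for the integrable function $e^{3u/2}\phi(e^u)$. Since $\sum|f(n)|n^{-3/2}<\infty$, dominated convergence turns (3) into (4). ∎

## 4. Proof of Theorem 2

Fix an integer $r\ge1$, with $r=1$ if $f=\lambda$. For large $P$ put
$$N=P^{2r},\qquad U=P^{r+1},\qquad B(t)=\sum_{N\le n<2N}f^*(n)w_nn^{it},$$
where $w_n=(N/n)\exp(-\frac14\log^2(n/N))\asymp1$. Implied constants may depend on $r$.

**Lemma 7.** $\displaystyle\int_U^{2U}|B(t)|\,dt\gg UN^{3/4-\varepsilon}$.

*Proof.* Let $\|\cdot\|_p$ denote the $L^p$ norm for normalised measure on $[U,2U]$. Put
$$Q(t)=\sum_{\substack{P\le p<2^{1/(2r)}P\\ p\text{ prime}}}p^{2it},\qquad Q(t)^r=\sum_jq(j)j^{2it}.$$
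Then $0\le q(j)\le r!$, and $q$ is supported on $N\le j^2<2N$. The mean value theorem for the Dirichlet polynomial $Q^{r+1}$, and Lemma 6, give
$$\|Q^r\|_{2+2/r}\ll N^{1/4},\qquad\|B\|_2\ll N^{3/4+\varepsilon}.\tag{13}$$

Fix a smooth $W\ge0$ supported in $[1,2]$ with integral $1$, and consider
$$\Sigma=\frac1U\int W(t/U)B(t)\overline{Q(t)}^{\,r}dt.$$
Expand $f^*(n)$ by (2). The terms with $l>P^{1/4}$ have $m\le\sqrt{2N}P^{-1/8}$. By Lemma 6 and Cauchy–Schwarz they contribute $O(N^{1+\varepsilon}P^{-1/16})$ to $\Sigma$.

Now let $l\le P^{1/4}$, and put $\Delta=P^{-3/4}$. If $|m\sqrt l-j|>\Delta$, then $U|\log(m\sqrt l/j)|\gg P^{1/4}$. The Fourier transform of $W$ decays rapidly, so these triples $(l,m,j)$ contribute $O(1)$ in total. The remaining triples are of two kinds.

- *$l$ is not a square.* For $h\ge1$, the distance from $h\sqrt l$ to $\mathbb Z$ is $\gg1/(h\sqrt l)$. So the admissible $m\le\sqrt{2N/l}$ are $\gg1/(\Delta\sqrt l)$ apart, and there are $O(\Delta\sqrt N)$ of them. Each determines $j$ and contributes $O(N^{1/2+\varepsilon})$. The total over $l$ is $O(N^{1+\varepsilon}P^{-1/2})$.

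- *$l$ is a square.* Then $m\sqrt l=j$. All prime factors of $j$ are at least $P$, so $l=1$. These triples give $\sum q(j)\,j\,w_{j^2}$ for $\lambda$, and $\sum q(j)\mu(j)\,j\,w_{j^2}$ for $d^2$. In each sum the non-zero terms have one sign, so its modulus is $\gg N/(\log P)^r$.

Thus $|\Sigma|\gg N^{1-\varepsilon}$. By Hölder's inequality,
$$|\Sigma|\ll\|B\|_1^{1/(r+1)}\|B\|_2^{r/(r+1)}\|Q^r\|_{2+2/r}.$$
With (13), this gives $\|B\|_1\gg N^{3/4-\varepsilon}$. ∎

Consider the Banach space of holomorphic functions on $-1<\sigma<2$ with finite norm $\|\Phi\|=\sup(1+|t|)^a|\Phi(s)|$. By (8), each $D_n=I_n$ is a bounded linear functional on it. If Theorem 2 were false, the uniform boundedness principle would give
$$\sum_{N\le n<2N}f^*(n)D_n\ll\|\Phi\|\tag{14}$$
uniformly in $N$ and $\Phi$.

Choose a measurable $g$ with $|g|=1$ and $g(v)N^{-iv}B(v)=|B(v)|$. Define
$$G(s)=\int_U^{2U}g(v)e^{(s-iv)^2}dv,\qquad\Phi(s)=\frac{(1-e^{4\pi is})^3\,G(s)}{N^sX(s)}.$$
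The zeros of $X$ in the closed strip lie in $\frac12\mathbb Z$ and have order at most $3$, so $\Phi$ is holomorphic there.

In the strip $G\ll1$, and $G\ll\exp(-c_2(U^2+t^2))$ for $t\notin[U/2,3U]$, with some $c_2>0$. Since $U^\nu\ge N$, (1) gives
$$\|\Phi\|\ll U^{a-\kappa}(U^\nu/N)^2.$$

For this $\Phi$ the integrand in (8) is entire, and we move the path to $\sigma=0$. Replacing $(1-e^{-4\pi t})^3$ by $1$ changes the sum in (14) by $O(e^{-U})$. Evaluating the Gaussian integral and applying Lemma 7, we obtain
$$\sum_{N\le n<2N}f^*(n)D_n=\frac1{2\sqrt\pi N}\int_U^{2U}|B(v)|\,dv+O(e^{-U}),$$
which has modulus $\gg U^{1-\nu/4-\varepsilon}$. So (14) implies
$$U^{a_f-a-\varepsilon}\ll(U^\nu/N)^2.$$
For $\lambda$ the right side is $1$, a contradiction. For $d^2$ it is $U^{4/(r+1)}$, which is a contradiction once $4/(r+1)<2-a$. ∎

## 5. Proof of Theorem 3

**(a) Convergence.** Theorem 1 covers $k\ge0$. Let $-\frac12<k<0$, put $a=k+1$, and fix $0<\eta<\min(\frac14,a-\frac12)$. Formulas (7)–(9) remain valid.

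On $\sigma=-\eta$, $t\ge1$, Stirling's formula gives
$$X(s)y^s\Phi_k(s)n^{s-1}=C\,n^{-1-\eta}t^{\eta-a}e^{i\vartheta_n(t)}(1+O(1/t)),\qquad\vartheta_n''(t)=-1/t,$$
where $C$ and the error term are independent of $n$. By the second derivative test, the integral over any subinterval of $[U,2U]$ is $O(n^{-1-\eta}U^{1/2+\eta-a})$. Negative $t$ are handled by conjugation. Hence $J_n(T)\ll n^{-1-\eta}$ uniformly in $T$. This replaces (10), and (3) follows as before.

Since $y\notin\mathbb Z$, Riemann's localisation principle gives $\phi_T(n)\to\phi(n)$ for each $n$. For $n>y$, the Dirichlet integral gives $n^{3/2}\phi_T(n)\ll1/\log(n/y)$. So (4) follows by dominated convergence.

**(a) Divergence.** Let $-1<k\le-\frac12$. The standard endpoint expansion, as $\omega\to\infty$, is
$$\int_0^y\Big(1-\frac xy\Big)^k\frac{e^{i\omega x}}{\sqrt x}dx=\frac{\sqrt\pi e^{i\pi/4}}{\sqrt\omega}+\frac{\Gamma(k+1)e^{i\omega y-i\pi(k+1)/2}}{y^{k+1/2}\,\omega^{k+1}}+O(\omega^{-k-2}).$$
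Taking $y=4/3$ and $\omega=\pi n/2$ gives
$$D_n=\frac2n+C_k\frac{\sin(2\pi n/3+\alpha)}{n^{k+3/2}}+O(n^{-3/2}),$$
where $C_k>0$ and $\alpha=-\pi(2k+1)/4\in[0,\pi/4)$. After multiplication by $c(n)$, the first and last terms give convergent series.

Let $\xi$ be the non-principal character modulo $3$. Then
$$\sin(2\pi n/3+\alpha)=\tfrac{\sqrt3}2\,\xi(n)\cos\alpha+\big(1-\tfrac32\xi^2(n)\big)\sin\alpha .$$
The Dirichlet series of $c$ and of $c\xi^2$ are regular at $s=1$. That of $c\xi$ is $L(2s-1,\xi^2)/L(s,\xi)$, which has a pole there. By Abel's theorem, $\sum c(n)\sin(2\pi n/3+\alpha)n^{-s}$ diverges at every real $s\le1$, and in particular at $s=k+\frac32$.

**(b)** The case $k>1$ is contained in Theorem 1. Let $k=0$. Stirling's formula gives $X(s)=X_0(s)(1+O(1/|t|))$ for $|t|\ge1$, where
$$X_0(s)=-8(8\pi)^{2s-2}\Gamma(2-2s)\sin\pi s.$$
Summing residues shows that the kernel attached to $X_0$ is $-4\sin(8\pi\sqrt x)$.

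In (8), with $\Phi=y^s/s$, move the integral involving $X-X_0$ to $\sigma=\frac13$, where it converges absolutely. This gives
$$D_n=-4\int_0^y\sin(8\pi\sqrt{nx})\,dx+O(n^{-2/3})=\frac1\pi\sqrt{\frac yn}\cos(8\pi\sqrt{ny})+O(n^{-2/3}).$$
Choose $l\in\{1,2\}$ with $\sqrt{ly}$ irrational. For odd primes $p$ we have $b(lp^2)=b(l)(10-p)$, and $b(l)\ne0$. By Vinogradov's theorem, $4p\sqrt{ly}$ is equidistributed modulo $1$. So $b(n)D_n$ does not tend to zero along $n=lp^2$. ∎

## 6. Proof of Theorem 4

### A lower bound for the residues

**Proposition 8.** *Assume RH and that all zeros are simple. Let $A(s)$ be one of $1$, $\zeta(2s)$ and $\zeta(\frac{1+s}2)^4$. Then, for large $T$,*
$$S(T):=\sum_{0<\gamma\le T}\Big|\frac{A(\rho)}{\zeta'(\rho)}\Big|\gg T(\log T)^{1/4}.$$

The case $A=1$ is due to Heap, Li and Zhao [HLZ]. For $A=\zeta(2s)$ this is the order conjectured by Ng. Pearce-Crump [PC] states that conjecture and proves the corresponding lower bounds for rational exponents at least $2$. Our proof applies Green's theorem to a square root of $A/\zeta$. Taking fractional powers is a device from the work of Ramachandra and of Heath-Brown [HB] on continuous moments.

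*Proof.* Put $H=A/\zeta$. In the region $\sigma>\frac12$, $t>0$, it has a holomorphic square root $G$. For $\sigma>1$ this is an absolutely convergent series $\sum_mg(m)m^{-s}$, where $m$ runs over the square roots of the positive integers. On the integers $g$ is real and multiplicative. For primes, $g(p)=-\frac12$ in the first two cases and $g(p)=-\frac12+\frac3p$ in the third.

Let $h=1/\log T$, and define
$$W(s)=\int_T^{2T}e^{(s-iv)^2}dv,\qquad Y=GW,\qquad\Psi=HW^2,$$
$$\Omega=\{\tfrac12+h\le\sigma\le\tfrac12+2h,\ \ T/2\le t\le3T\}.$$
For bounded $\sigma$ we have $W\ll1$, and $W\ll\exp(-c_3(T^2+t^2))$ when $t\notin[2T/3,5T/2]$, with some $c_3>0$. We bound $\iint_\Omega|Y'|^2$ from above and from below.

*Upper bound.* Take the rectangle with vertical sides $\sigma=\frac14$ and $\sigma=3$, and with horizontal sides at heights in $\mathcal T\cap[T/8,T/4]$ and $\mathcal T\cap[4T,8T]$. On $\sigma=\frac14$, RH gives $A\ll t^\varepsilon$ and $1/\zeta\ll t^{-1/4+\varepsilon}$ [Ti, §14.2]. Together with Lemma 5 and the decay of $W$, this shows that $\Psi\ll1$ on the whole boundary. Cauchy's formula then gives, for $s\in\Omega$,
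$$\Psi'(s)\ll1+\sum_{0<\gamma\le8T}\frac{|A(\rho)/\zeta'(\rho)|}{|s-\rho|^2}.$$
On $\Omega$ we have $\Psi=Y^2$. So the Laplacian of $|Y|^2$ is $4|Y'|^2$, and its gradient has length $|\Psi'|$. By Green's theorem,
$$4\iint_\Omega|Y'|^2\le\int_{\partial\Omega}|\Psi'|\,|ds|\ll T+\frac{S(8T)}h.\tag{15}$$

*Lower bound.* Fix $\sigma_0\in[\frac12+h,\frac12+2h]$ and put $x=T^{1/20}$. With $n$ running over integers, define
$$D(s)=\sum_{n\le x}g(n)(\log n)n^{s-2\sigma_0},\qquad V=\sum_{n\le x}\frac{g(n)^2\log^2n}{n^{2\sigma_0}}.$$
Since $g(p)^2=\frac14+O(1/p)$, Wirsing's theorem gives $\sum_{n\le x}\mu^2(n)g(n)^2/n\sim C(\log x)^{1/4}$ with $C>0$. The terms with $\sqrt x<n\le x$ therefore show that
$$V\gg(\log T)^{9/4}.$$

Integrate by parts and move the path to $\sigma=3$. This gives
$$\int_{\sigma_0+iT/2}^{\sigma_0+3iT}Y'D\,ds=-\int_{(3)}GWD'\,ds+O(1).$$
Here (6) gives $G\ll\exp(O(\log^2T))$ on the horizontal segments, and the decay of $W$ absorbs this.

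With $\ell=\log(n/m)$ we have
$$\int_{(3)}W(s)(n/m)^sds=i\sqrt\pi\,e^{-\ell^2/4}\int_T^{2T}e^{iv\ell}dv.$$
So the terms $m=n$ contribute $i\sqrt\pi\,TV$ to $\int_{(3)}GWD'$. For $m\ne n$ we have $|\ell|\gg n^{-2}$ and $e^{-\ell^2/4}\ll(n/m)^3$. Since $\sum|g(m)|m^{-3}<\infty$, and hence $g(n)\ll n^3$, these terms contribute $O(x^9)=O(\sqrt T)$.

The mean value theorem gives $\int_{T/2}^{3T}|D(\sigma_0+it)|^2dt\ll TV$. By Cauchy–Schwarz,
$$\int_{T/2}^{3T}|Y'(\sigma_0+it)|^2dt\gg TV\gg T(\log T)^{9/4}.$$
Integrating over $\sigma_0$ and comparing with (15), we get $T(\log T)^{5/4}\ll T+S(8T)\log T$. This proves the proposition. ∎

### Completion of the proof

We follow Ingham [Ing]. That relations with small coefficients are enough in such arguments goes back to Bateman et al. [BBHKS].

Suppose $E(y)\le C$ for all large $y$. If no such $C$ exists, the claim about the upper limit is trivial. For $\operatorname{Re}z>1-\theta$, Euler's beta integral shows that
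$$\mathcal L(z)=\int_0^\infty E(e^u)e^{-zu}du$$
equals $F(\theta+z)\Phi_k(\theta+z)$ minus its principal part at $\theta+z=1$. Thus $\mathcal L$ has no singularity on the positive real axis. At $0$ it has at most a simple pole, with residue $r_0=O(1)$ uniformly for $0<\delta\le1$.

Apply Landau's theorem [MV, Lemma 15.1] to the eventually non-negative function $C-E$. It shows that the integral converges absolutely for $\operatorname{Re}z>0$, and hence that $\mathcal L(h+i\omega)\ll1/h$ as $h\to0^+$. So $\mathcal L$ has no poles with $\operatorname{Re}z>0$, and only simple poles with $\operatorname{Re}z=0$.

The zeros of the denominator of $F$ in $\sigma\ge\theta$ are not cancelled. Indeed, $\Phi_k$ has no zeros in $\sigma>0$, and $\zeta(2\rho)\ne0$ when $\beta\ge\frac12$. Also $\zeta(\rho/2)\ne0$, since otherwise $\gamma-2(\gamma/2)=0$ would violate (I). It follows that RH holds and that all zeros are simple.

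Let $i\omega_j$ be the poles of $\mathcal L$ on the positive imaginary axis, with residues $r_j$. Here $\omega_j=\gamma_j$ for $\lambda$ and $\mu$, and $\omega_j=\gamma_j/2$ for $d^2$. Form the Riesz product
$$\Pi(u)=\prod_{j\le J}\big(1+\cos(\omega_ju+\arg r_j)\big)\ge0.$$
By (I), a frequency $\sum_{j\le J}\epsilon_j\omega_j$ with $\epsilon_j\in\{0,\pm1\}$ equals $0$ or some $\pm\omega_i$ only in the trivial way. Also $h\mathcal L(h+i\omega)$ tends to the residue at $i\omega$. Therefore
$$0\le\lim_{h\to0^+}h\int_0^\infty(C-E(e^u))\,\Pi(u)e^{-hu}du=C-r_0-\sum_{j\le J}|r_j|.\tag{16}$$

By Stirling's formula, uniformly for $0<\delta\le1$,
$$|r_j|\asymp\gamma_j^{-1-\delta}\,|A(\rho_j)/\zeta'(\rho_j)|,$$
where $A=1,\ \zeta(2s),\ \zeta(\frac{1+s}2)^4$ for $f=\mu,\lambda,d^2$ respectively. In the last case we used $|\zeta(\rho/2)|\asymp\gamma^{1/4}|\zeta(\frac{1+\rho}2)|$, which follows from the functional equation.

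Partial summation and Proposition 8 now give, for an absolute constant $t_0$,
$$\sum_j|r_j|\gg\int_{t_0}^\infty\frac{(\log t)^{1/4}}{t^{1+\delta}}dt\gg\delta^{-5/4}.\tag{17}$$
Letting $J\to\infty$ in (16), we obtain $C\gg\delta^{-5/4}$ for small $\delta$. The same argument applied to $-E$ gives the bound for the lower limit. ∎

**Remark.** Estimate (17) shows that the upper bounds $O(1/\delta)$ asserted in [CD, Lemma 8.4] cannot hold. Their proof applies $\sum_{\gamma\le T}|\zeta'(\rho)|^{-1}\ll_\epsilon T^{1+\epsilon}$ with $\epsilon$ proportional to $\delta$, so the implied constant depends on $\delta$.

## References

[Ba] K. M. Bartz, On some complex explicit formulae connected with the Möbius function I, II, *Acta Arith.* 57 (1991).

[BBHKS] P. T. Bateman, J. W. Brown, R. S. Hall, K. E. Kloss and R. M. Stemmler, Linear relations connecting the imaginary parts of the zeros of the zeta function, in *Computers in Number Theory*, Academic Press, 1971.

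[CD] S. Chorge and A. Dixit, Voronoi summation formulas, oscillations of Riesz sums, and Ramanujan–Guinand and Cohen type identities, arXiv:2410.04506.

[Fa] A. Y. Fawaz, The explicit formula for $L_0(x)$, *Proc. London Math. Soc.* (3) 1 (1951).

[FI] É. Fouvry and H. Iwaniec, Exponential sums with monomials, *J. Number Theory* 33 (1989).

[HB] D. R. Heath-Brown, Fractional moments of the Riemann zeta-function, *J. London Math. Soc.* (2) 24 (1981).

[HLZ] W. Heap, J. Li and J. Zhao, Lower bounds for discrete negative moments of the Riemann zeta function, *Algebra Number Theory* 16 (2022).

[In] S. Inoue, Relations among some conjectures on the Möbius function and the Riemann zeta-function, *Acta Arith.* 191 (2019), 1–32.

[Ing] A. E. Ingham, On two conjectures in the theory of numbers, *Amer. J. Math.* 64 (1942), 313–319.

[MV] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I*, Cambridge University Press, 2007.

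[PC] A. Pearce-Crump, Lower bounds for discrete moments in a conjecture of Ng, arXiv:2606.12376.

[RS] K. Ramachandra and A. Sankaranarayanan, Notes on the Riemann zeta-function, *J. Indian Math. Soc.* 57 (1991).

[RSV] A. Roy, J. Sahoo and A. Vatwani, Equivalence between the functional equation and Voronoï-type summation identities for a class of $L$-functions, arXiv:2604.02803.

[Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.
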